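# Generalized Hilbert and Rhaly operators between Hardy spaces: interpolation with BMOA and factorization of symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the symbols $g$ for which $\mathcal H_gf(z)=\int_0^1f(t)g'(tz)\,dt$ maps $H^p$ into $H^q$, for all $1<p\le\infty$ and $0<q<\infty$. For $p=q>2$ the symbol space is the complex interpolation space $[\Lambda(2,\frac12),BMOA]^{1-2/p}$. For $q<p$ and $2\le p<\infty$ it is described by a factorization of $g'$. This factorization fails for $p<2$, where a local mean Lipschitz condition replaces it. We also prove that, for $1<p,q<\infty$, the Rhaly operator with symbol $g$ is bounded exactly when $\mathcal H_g$ is.

## 1. Known results and new results

Let $g=\sum b_nz^n$ be analytic in the unit disc $\mathbb D$. The generalized Hilbert operator and the Rhaly operator with symbol $g$ are
$$\mathcal H_gf(z)=\int_0^1f(t)g'(tz)\,dt,\qquad R_gf(z)=\sum_{n\ge0}b_n\Big(\sum_{k\le n}\hat f(k)\Big)z^n .$$
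Write $\mathfrak M_{p,q}=\{g':\ \mathcal H_g:H^p\to H^q\text{ is bounded}\}$ and $\mathfrak M_p=\mathfrak M_{p,p}$. Let $m$ be normalized arc length on $\mathbb T$. The mean Lipschitz space $\Lambda(q,\alpha)$ is defined by $M_q(r,g')=O((1-r)^{\alpha-1})$.

### Previous work

* Galanopoulos, Girela, Peláez and Siskakis [GGPS] proved that, for $1<p\le2$, $\mathcal H_g$ is bounded on $H^p$ if and only if $g\in\Lambda(p,1/p)$. They conjectured the same for $p>2$.
* Guo and Tang [GT] disproved the conjecture and described $\mathfrak M_p$ as the Hadamard multipliers from the range of the Hilbert operator into $H^p$. They asked for an intrinsic description when $p>2$.
* Norrbo, Peláez and Wu [NPW] settled the target $H^2$, the domain $H^1$ (with $q\ge1$), and lacunary symbols on $H^p$.
* Galanopoulos and Girela [GG1, GG2] treated $1<p\le\min(2,q)$. There both $\mathcal H_g$ and $R_g$ map $H^p$ into $H^q$ exactly when $g\in\Lambda(q,1/p)$.
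* Ma [Ma] obtained necessary and sufficient conditions for $\mathcal H_g$ when $p=q>2$, together with compactness criteria. They are vector-valued embedding, testing and factorization conditions on the sequence of dyadic blocks of $g'$. He states that he does not identify the symbol space with an already named scalar space.

To my knowledge, the ranges $q<p$ (with $q\ne2$) and $2<p<q$ were open for $\mathcal H_g$. For $R_g$, even boundedness on $H^p$ with $p>2$ was open.

### New results

We write $[\cdot,\cdot]_\theta$ and $[\cdot,\cdot]^\theta$ for Calderón's first and second complex interpolation methods [BL, Ch. 4].

**Theorem 1.** *Let $2<p<\infty$ and $\theta=1-2/p$. The following are equivalent.*

1. *$\mathcal H_g$ is bounded on $H^p$.*
2. *$g\in[\Lambda(2,\tfrac12),BMOA]^\theta$.*
3. *There is a positive Borel function $\omega$ on $\mathbb D$ such that $\omega\,dA$ is a Carleson measure and*
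$$\sup_{1/e\le r<1}(1-r)^{p/2}\int_{\mathbb T}|g'(r\zeta)|^p\,\omega(r\zeta)^{1-p/2}\,dm(\zeta)<\infty. \tag{1.1}$$

*Moreover, the interpolation norm of $g$ is comparable to $|g(0)|+\|\mathcal H_g\|$.*

The condition conjectured in [GGPS] is (1.1) with $\omega=(1-|z|)^{-1}$, a weight that fails the Carleson condition by a logarithmic divergence.

**Theorem 2.** *Let $1<p\le\infty$, $0<q<\infty$, $p\ne q$, and $1/\rho=|1/p-1/q|$.*

**(a)** *If $2\le p<\infty$ and $q<p$, then*
$$\mathfrak M_{p,q}=\{F\varphi:\ F\in H^\rho,\ \varphi\in\mathfrak M_p\}.$$
*If also $p>2$ and $q>p'$, then $g'\in\mathfrak M_{p,q}$ if and only if $g\in[\Lambda(2,\frac12),H^{\theta\rho}]^\theta$, where $\theta=1-2/p$.*

**(b)** *If $q<p<2$, then $g'\in\mathfrak M_{p,q}$ if and only if there are a constant $C$ and a probability measure $\nu\ll m$ such that*
$$\Big(\int_E|g'(r\zeta)|^q\,dm(\zeta)\Big)^{1/q}\le \frac{C\,\nu(E)^{1/\rho}}{(1-r)^{1/p'}} \tag{1.2}$$
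*for all Borel sets $E\subset\mathbb T$ and all $1/e\le r<1$. The factorization in (a) fails for every such pair $(p,q)$.*

**(c)** *If $2<p<q$, then $g'\in\mathfrak M_{p,q}$ if and only if $Fg'\in\mathfrak M_p$ for every $F\in H^\rho$.*

**(d)** *If $p=\infty$, then $g'\in\mathfrak M_{\infty,q}$ if and only if $g\in H^q$.*

With the known case $p\le\min(2,q)$, Theorems 1 and 2 cover all $1<p\le\infty$ and $0<q<\infty$. For example, $\mathcal H_g:H^2\to H^1$ is bounded exactly when $g'=F\varphi$ with $F\in H^2$ and $M_2(r,\varphi)=O((1-r)^{-1/2})$. The target $H^\infty$ is not treated here.

**Theorem 3.** *For all $1<p,q<\infty$,*
$$\|R_g\|_{H^p\to H^q}\asymp|g(0)|+\|\mathcal H_g\|_{H^p\to H^q}.$$
*Thus Theorems 1 and 2 also characterize the bounded Rhaly operators in this range.*

Compactness is treated in Section 8.

**Sources of the methods.** For $p=q$, Proposition 3.2 is essentially Ma's dyadic reduction. Lemma 5.1 is the converse of Schur's test due to Gagliardo [Ga], and a version of it is also used in [Ma]. The link between Schur's test and complex interpolation appears in Pisier [P2]. Division by an outer function in Section 7 follows the spirit of Cohn and Verbitsky [CV].

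## 2. Tools

Implicit constants depend only on the exponents and on the cutoffs fixed below. We use freely the classical theory of $H^p$ and $BMOA$ in [Gar], including duality, maximal theorems and Carleson's embedding theorem. We write $F^+$ for the radial maximal function, $\mathcal Pu$ for the Poisson integral, and $M$ for the Hardy–Littlewood maximal operator. Put $M_\tau u=(M|u|^\tau)^{1/\tau}$.

Fix a nonincreasing $\chi\in C^\infty(\mathbb R)$ with $\chi=1$ on $(-\infty,3/2]$ and $\chi=0$ on $[2,\infty)$. Put $\psi(x)=\chi(x)-\chi(2x)$. Then $\psi\ge0$, $\psi=1$ on $[1,3/2]$, and $\sum_{j\ge0}\psi(2^{-j}x)=1$ for $x\ge1$.

The operator $\lambda(D)$ multiplies the $n$th coefficient by $\lambda(n)$. Set
$$\Delta_j=\psi(2^{-j}D),\qquad J_j=[2^{j-1},2^{j+1}],\qquad r_j=\exp(-2^{-j}).$$
The spectrum of $\Delta_jg$ lies in $J_j$, and $\Delta_0g=b_1z$. Sequences are indexed by $j\ge0$.

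Let $0<q<\infty$ and $0<\tau<\min(2,q)$. We use the Littlewood–Paley theorem [Os], the Fefferman–Stein inequality [FS1], and Peetre's inequality [ST, Ch. 3]:
$$\|h\|_{H^q}\asymp\|(\Delta_jh)\|_{L^q(\ell^2)}\qquad(h\text{ analytic},\ h(0)=0), \tag{2.1}$$
$$\|(M_\tau u_j)\|_{L^q(\ell^2)}\lesssim\|(u_j)\|_{L^q(\ell^2)}, \tag{2.2}$$
$$|u(\eta)|\lesssim(1+2^j|\zeta-\eta|)^{1/\tau}M_\tau u(\zeta)\qquad(\deg u\le2^{j+1},\ \zeta,\eta\in\mathbb T). \tag{2.3}$$

Say that $\lambda$ has *size $A$ on $J_j$* if $|\lambda^{(l)}|\le C_lA2^{-jl}$ on $J_j$ for each $l\ge0$. If so, and if $u$ has spectrum in $J_j$, then
$$|\lambda(D)u(\eta)|\lesssim A(1+2^j|\zeta-\eta|)^{1/\tau}M_\tau u(\zeta). \tag{2.4}$$
To see this, fix an integer $L>1+1/\tau$. Extend $\lambda$ to a $C^L$ function supported in $[2^{j-2},2^{j+2}]$ with comparable bounds. Its convolution kernel is $O(A2^j(1+2^j|y|)^{-L})$, and (2.3) gives (2.4).

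Finally, comparison of Poisson kernels gives, for $u\ge0$,
$$\mathcal Pu(r_j\eta)\lesssim(1+2^j|\zeta-\eta|)^2Mu(\zeta). \tag{2.5}$$

We quote two factorization theorems. In both, $0<q<p<\infty$, $1/\rho=1/q-1/p$, and $(f_i)$ is any family in $L^q(m)$. The hypothesis is required for all finitely supported scalar families $\alpha$.

**Maurey's theorem** [Mau, Théorème 2]. *If $\|(\sum|\alpha_if_i|^p)^{1/p}\|_q\le\|\alpha\|_p$, then there is $h\ge0$ with $\|h\|_\rho\le1$ and $\|f_i/h\|_p\le1$ for all $i$.*

**Pisier's theorem** [P1, Theorem 1.1]. *If $\|\sup_i|\alpha_if_i|\|_q\le\|\alpha\|_p$, then there is a probability measure $\nu\ll m$ with $\|1_Ef_i\|_q\le C_{p,q}\,\nu(E)^{1/\rho}$ for all $i$ and all measurable $E$.*

## 3. A norm formula for all exponents

In this section $1<p\le\infty$, $0<q<\infty$, $\tau=\frac12\min(1,q)$, $g(0)=0$ and $\varphi=g'$.

For a sequence $U=(U_j)$ of functions on $\mathbb T$, put
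$$[U]_{p,q}=\sup\Big\{\Big\|\Big(\sum_jc_j^2|U_j|^2\Big)^{1/2}\Big\|_q:\ c_j\ge0,\ \|c\|_{\ell^p}\le1\Big\}.$$
By monotone convergence, finitely supported $c$ suffice. Define
$$G_j(\zeta)=G_j[\varphi](\zeta)=2^{-j/p'}|\varphi(r_j\zeta)|,\qquad N_{p,q}(\varphi)=[G]_{p,q},$$
$$G_j^*(\zeta)=2^{-j/p'}\sup_{r_{j-1}\le r\le r_j}\ \sup_{\eta\in\mathbb T}\frac{|\varphi(r\eta)|}{(1+2^j|\zeta-\eta|)^{1/\tau}}.$$
Note that $N_{p,q}$ is lower semicontinuous under locally uniform convergence.

**Lemma 3.1.** $N_{p,q}(\varphi)\asymp[G^*]_{p,q}\asymp[(2^{j/p}\Delta_jg)]_{p,q}$.

*Proof.* Clearly $G_j\le G_j^*$.

For $r_{j-1}\le r\le r_j$ we have $r\eta\varphi(r\eta)=\sum_k\lambda(D)\Delta_kg(\eta)$ with $\lambda(x)=xr^x$. This function has size $2^k\exp(-2^{k-j-2})$ on $J_k$. By (2.4),
$$G_j^*\lesssim\sum_k\kappa_{k-j}M_\tau(2^{k/p}\Delta_kg),\qquad \kappa_l=2^{l/p'}(1+2^l)^{1/\tau}\exp(-2^{l-2}).$$
Since $p'<\infty$, we have $\sum_{l\in\mathbb Z}\kappa_l^{\min(1,q)}<\infty$. The functional $[\cdot]_{p,q}^{\min(1,q)}$ is subadditive and does not increase under shifts of the index. So (2.2) gives $[G^*]_{p,q}\lesssim[(2^{j/p}\Delta_jg)]_{p,q}$.

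Next, $\Delta_jg$ is obtained from the function $\eta\mapsto r_j\eta\varphi(r_j\eta)$ by the multiplier $2^{-j}\lambda_0(2^{-j}x)$, where $\lambda_0(x)=\psi(x)e^x/x$ is smooth with compact support. Hence, for every $L$,
$$2^{j/p}|\Delta_jg(\zeta)|\le C_L\int_{\mathbb T}\frac{2^jG_j(\eta)}{(1+2^j|\zeta-\eta|)^L}\,dm(\eta). \tag{3.1}$$
Since $|\varphi|^\tau$ is subharmonic and $r_j=r_{j+1}^2$, (2.5) gives
$$G_j(\eta)\lesssim(1+2^j|\zeta-\eta|)^{2/\tau}M_\tau G_{j+1}(\zeta).$$
Thus $2^{j/p}|\Delta_jg|\lesssim M_\tau G_{j+1}$, and (2.2) completes the proof. ∎

**Proposition 3.2.** $\|\mathcal H_g\|_{H^p\to H^q}\asymp\|\mathcal H_g\|_{L^p(0,1)\to H^q}\asymp N_{p,q}(g')$.

*Proof.* By the Fejér–Riesz inequality, the first norm is at most a constant times the second. Comparing coefficients gives
$$z\mathcal H_gf=\mu_f(D)g,\qquad \mu_f(x)=x\int_0^\infty e^{-xy}f(e^{-y})\,dy .$$
Differentiation gives
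$$|x^l\mu_f^{(l)}(x)|\le C_l\,x\int_0^\infty(1+xy)^le^{-xy}|f(e^{-y})|\,dy. \tag{3.2}$$

*Upper bound.* Let $v(y)=e^{-y/p}|f(e^{-y})|$ for $y>0$, and $v=0$ otherwise. Then $\|v\|_{L^p(\mathbb R)}=\|f\|_{L^p(0,1)}$. For $x\ge1$ we have $e^{-xy}|f(e^{-y})|\le e^{-xy/p'}v(y)$. So for $x\in J_j$ with $x\ge1$, the right side of (3.2) is at most $C_l'A_j$, where
$$A_j=\inf\{Mv(y):2^{-j-1}<y\le2^{-j}\}$$
and $M$ is taken on the line. By the maximal theorem, $c_j=2^{-j/p}A_j$ satisfies $\|c\|_p\lesssim\|f\|_{L^p(0,1)}$. By (2.4) for $j\ge1$, and directly for $j=0$,
$$|\Delta_j(z\mathcal H_gf)|\lesssim c_jM_\tau(2^{j/p}\Delta_jg).$$
Now (2.1), (2.2) and Lemma 3.1 give $\|\mathcal H_gf\|_{H^q}\lesssim N_{p,q}(g')\|f\|_{L^p(0,1)}$.

*Lower bound.* If $p=\infty$, then $N_{\infty,q}(g')\asymp\|g\|_{H^q}$ by Lemma 3.1 and (2.1), and $z\mathcal H_g1=g$.

Let $p<\infty$. For finitely supported $c\ge0$ with $c\ne0$, put
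$$f_c(z)=\sum_kc_k2^{k/p}\frac{1-r_k}{1-r_kz}.$$
On $I_l=\{y:\pi2^{-l-1}<|y|\le\pi2^{-l}\}$ we have
$$2^{-l/p}|f_c(e^{iy})|\lesssim\sum_kc_k2^{(k-l)/p}\min(1,2^{l-k}).$$
Young's inequality for sequences gives $\|f_c\|_{H^p}\lesssim\|c\|_p$.

The function $f_c$ is positive and increasing on $(0,1)$. Hence
$$\mu(x):=\mu_{f_c}(x)=\int_0^\infty e^{-y}f_c(e^{-y/x})\,dy$$
is increasing. Restricting this integral to $y\le1$ gives $\mu\gtrsim c_j2^{j/p}$ on $J_j$. By (3.2), $|x^l\mu^{(l)}(x)|\le C_l\mu(x/2)\le C_l\mu(x)$.

It follows that $c_j2^{j/p}/\mu$ has size $1$ on $J_j$. By (2.4),
$$c_j2^{j/p}|\Delta_jg|\lesssim M_\tau\Delta_j(\mu(D)g).$$
By (2.1) and (2.2), $\|(c_j2^{j/p}\Delta_jg)\|_{L^q(\ell^2)}\lesssim\|\mathcal H_g\|_{H^p\to H^q}\|c\|_p$. Lemma 3.1 finishes the proof. ∎

The case $p=\infty$ proves **Theorem 2(d)**. If $p\le\min(2,q)$, the inclusion $\ell^p\subset\ell^2$ and Minkowski's inequality give $[U]_{p,q}=\sup_j\|U_j\|_q$. This recovers the known condition $g\in\Lambda(q,1/p)$.

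## 4. Proof of Theorem 3

The constant term of $g$ contributes the operator $f\mapsto g(0)f(0)$, and $|g(0)|\le\|R_g1\|_{H^q}$. So we may assume $g(0)=0$.

*Lower bound.* We have $R_gf_c=\mu(D)g$, where now
$$\mu(x)=\sum_kc_k2^{k/p}\big(1-e^{-(x+1)2^{-k}}\big).$$
Again $\mu\gtrsim c_j2^{j/p}$ on $J_j$. Since $y^le^{-y}\le l!\,(1-e^{-y})$ for $y\ge0$ and $l\ge1$, we also have $|x^l\mu^{(l)}(x)|\le l!\,\mu(x)$. The last paragraph of the preceding proof gives $N_{p,q}(g')\lesssim\|R_g\|$.

*Upper bound.* In this argument choose $1<\tau<\min(2,q,p')$. Let $u_j=r_j^{-D}\Delta_jg$. By (2.4), $|u_j|\lesssim M_\tau\Delta_jg$. Since $R_gf$ is the Hadamard product of $g$ and $f/(1-z)$,
$$\Delta_jR_gf(\zeta)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{f(r_je^{iy})}{1-r_je^{iy}}\,u_j(\zeta e^{-iy})\,dy .$$
Let $d_k=\|f^+\|_{L^p(I_k)}$, so that $\|d\|_p\lesssim\|f\|_{H^p}$. On $I_k$ we have $|1-r_je^{iy}|^{-1}\lesssim2^{\min(j,k)}$. Moreover,
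$$\Big(\int_{I_k}|u_j(\zeta e^{-iy})|^{p'}dy\Big)^{1/p'}\lesssim2^{-k/p'}M_\tau u_j(\zeta)\cdot\begin{cases}2^{(j-k)(1/\tau-1/p')},&k\le j,\\ 1,&k>j.\end{cases}$$
For $k>j$ this follows from (2.3). For $k\le j$, write $|u_j|^{p'}=|u_j|^{p'-\tau}|u_j|^\tau$. Bound the first factor by (2.3), and the integral of the second by $C2^{-k}(M_\tau u_j(\zeta))^\tau$.

Hölder's inequality on each $I_k$ now gives $|\Delta_jR_gf|\lesssim c_j2^{j/p}M_\tau u_j$, where
$$c_j=\sum_{k\le j}2^{-(j-k)(1-1/\tau)}d_k+\sum_{k>j}2^{-(k-j)/p'}d_k .$$
Since $\tau>1$, Young's inequality gives $\|c\|_p\lesssim\|f\|_{H^p}$. By (2.1), two applications of (2.2), and Lemma 3.1, we obtain $\|R_gf\|_{H^q}\lesssim N_{p,q}(g')\|f\|_{H^p}$. Proposition 3.2 completes the proof. ∎

## 5. Two lemmas on sequences of functions

**Lemma 5.1.** *Let $2<p<\infty$ and $[U]_{p,p}\le1$. Then there are $B_j,V_j\ge0$ such that, almost everywhere,*
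$$|U_j|=B_j^{2/p}V_j^{1-2/p},\qquad \sum_jV_j^2\le1,$$
*and $\sup_j\|B_j\|_2\lesssim1$.*

*Proof.* Let $\sigma=p/2$ and $w_j=|U_j|^2$. The positive operator $Ta=\sum a_jw_j$ is a contraction from $\ell^\sigma$ to $L^\sigma$. On nonnegative sequences define
$$\Phi(a)_j=\Big(\int w_j(Ta)^{\sigma-1}dm\Big)^{1/(\sigma-1)}.$$
This map preserves order. Also $\|\Phi(a)\|_\sigma\le\|a\|_\sigma$, because $T$ and its adjoint are contractions.

Fix a strictly positive unit vector $a^{(0)}\in\ell^\sigma$, and set $a^{(n+1)}=a^{(0)}+\frac12\Phi(a^{(n)})$. This sequence increases and its norms are at most $2$. By monotone convergence, its limit $a$ is strictly positive and satisfies $\Phi(a)\le2a$.

Put $W=Ta$ and
$$V_j^2=a_jw_j/W,\qquad B_j^2=a_j^{1-\sigma}w_jW^{\sigma-1},$$
with both equal to zero where $W=0$. Then $B_j^2V_j^{p-2}=|U_j|^p$, $\sum V_j^2\le1$, and $\|B_j\|_2^2\le2^{\sigma-1}$. ∎

**Lemma 5.2.** *Let $2\le p<\infty$, $0<q<p$, $1/\rho=1/q-1/p$ and $[U]_{p,q}\le1$. Then there is $h\ge1$ with $\|h\|_\rho\lesssim1$ and $[(U_j/h)]_{p,p}\le1$.*

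*Proof.* Write $S_c=(\sum c_j^2|U_j|^2)^{1/2}$. Take finitely many $c^i\ge0$ in the unit ball of $\ell^p$, and scalars $\alpha_i$. Set $c_j=(\sum_i|\alpha_ic^i_j|^p)^{1/p}$, so that $\|c\|_p\le\|\alpha\|_p$. Minkowski's inequality in $\ell^{p/2}$ gives
$$\Big(\sum_i|\alpha_iS_{c^i}|^p\Big)^{1/p}\le S_c .$$
So Maurey's theorem applies to the family $\{S_c:\|c\|_p\le1\}$. Replace the resulting $h$ by $\max(h,1)$. ∎

## 6. Proof of Theorem 1

### 6.1. The interpolation formula

We prove the equivalence of conditions 1 and 2 together with the second assertion of Theorem 2(a).

Let $2<p<\infty$, $p'<q\le p$ and $\theta=1-2/p$. Define $s\in(1,\infty]$ by $1/q=1/p+\theta/s$. Thus $s=\infty$ if $q=p$, and $s=\theta\rho$ otherwise. Put $Y=BMOA$ if $s=\infty$, and $Y=H^s$ otherwise. Write $\Lambda=\Lambda(2,\frac12)$. Then $\Lambda\subset Y$ by [BSS]. We claim that
$$\|g\|_{[\Lambda,Y]^\theta}\asymp|g(0)|+N_{p,q}(g'). \tag{6.1}$$

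**The inequality $\lesssim$.** We may assume $g(0)=0$ and $[(2^{j/p}\Delta_jg)]_{p,q}=1$. Apply Lemma 5.2 (or take $h=1$ if $q=p$), and then Lemma 5.1. Since $(1-\theta)/2=1/p$, this gives
$$|\Delta_jg|=(2^{-j/2}B_j)^{1-\theta}\,(h^{1/\theta}V_j)^\theta. \tag{6.2}$$

Consider the Banach function lattices on $\mathbb T\times\mathbb N_0$
$$E_0=\{(u_j):\sup_j2^{j/2}\|u_j\|_2<\infty\},\qquad E_1=L^s(\ell^2).$$
The sequence $(2^{-j/2}B_j)$ has norm $\lesssim1$ in $E_0$, and $(h^{1/\theta}V_j)$ has norm $\lesssim1$ in $E_1$. By Calderón's theorem [Ca, §13.6], the lattice product $E_0^{1-\theta}E_1^\theta$ embeds contractively in $[E_0,E_1]^\theta$. So (6.2) shows that $(\Delta_jg)$ has norm $\lesssim1$ in $[E_0,E_1]^\theta$.

Choose a real $\tilde\psi\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$, and let $\tilde\Delta_j=\tilde\psi(2^{-j}D)$. Define the analytic function $Su=\sum_j\tilde\Delta_ju_j$ coefficientwise. At most four terms contribute to each coefficient, and $S((\Delta_jg))=g$. By Parseval's identity,
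$$\sum_{2^k\le n<2^{k+1}}|\widehat{Su}(n)|^2\lesssim2^{-k}\|u\|_{E_0}^2 .$$
Thus $S:E_0\to\Lambda$ is bounded.

For an analytic polynomial $P$, (2.4) gives $|\tilde\Delta_jP|\lesssim\sum_{|k-j|\le3}M_{1/2}\Delta_kP$. Therefore, by (2.1) and (2.2),
$$|\langle Su,P\rangle|=\Big|\sum_j\langle u_j,\tilde\Delta_jP\rangle\Big|\le\|u\|_{E_1}\|(\tilde\Delta_jP)\|_{L^{s'}(\ell^2)}\lesssim\|u\|_{E_1}\|P\|_{H^{s'}}.$$
Since $(H^{s'})^*=Y$, the map $S:E_1\to Y$ is bounded. Interpolating $S$ gives $\|g\|_{[\Lambda,Y]^\theta}\lesssim1$.

**The inequality $\gtrsim$.** The bilinear map $(f,g)\mapsto z\mathcal H_gf$ is bounded as a map
$$L^2(0,1)\times\Lambda\to H^2\qquad\text{and}\qquad L^\infty(0,1)\times Y\to Y.$$
The first bound, and the second when $s<\infty$, are cases of Proposition 3.2. When $s=\infty$, we use that proposition with exponents $(\infty,1)$. For every analytic polynomial $P$ it gives
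$$|\langle z\mathcal H_gf,P\rangle|=|\langle g,z\mathcal H_P\bar f\rangle|\lesssim\|g\|_{BMOA}\|f\|_\infty\|P\|_{H^1},$$
and the bound follows by duality.

We have $[L^2,L^\infty]_\theta=L^p$ and $[H^2,Y]_\theta\subset H^q$. The inclusion follows from $[L^2,L^s]_\theta=L^q$ if $s<\infty$, and from $[L^2,BMO]_\theta=L^p$ [FS2, JJ] if $s=\infty$. Bilinear interpolation [BL, Theorem 4.4.1] and Proposition 3.2 now give
$$N_{p,q}(g')\lesssim\|g\|_{[\Lambda,Y]_\theta}\qquad(g\in\Lambda). \tag{6.3}$$

Let $g\in[\Lambda,Y]^\theta$. Write $g=\Gamma'(\theta)$, where $\Gamma$ is admissible for the second method and has norm at most $2\|g\|_{[\Lambda,Y]^\theta}$. The functions
$$\Gamma_n(w)=e^{(w-\theta)^2}\,\frac{\Gamma(w+i/n)-\Gamma(w)}{i/n}$$
are admissible for the first method, with norms $\lesssim\|g\|_{[\Lambda,Y]^\theta}$. Also $\Gamma_n(\theta)\to g$ in $Y$.

The space $\Lambda$ is dense in $[\Lambda,Y]_\theta$ [BL, Theorem 4.2.2]. Hence there are $g_n\in\Lambda$ with $g_n\to g$ in $Y$ and $\|g_n\|_{[\Lambda,Y]_\theta}\lesssim\|g\|_{[\Lambda,Y]^\theta}$. By (6.3) and lower semicontinuity, $N_{p,q}(g')\lesssim\|g\|_{[\Lambda,Y]^\theta}$. Since also $|g(0)|\lesssim\|g\|_Y\lesssim\|g\|_{[\Lambda,Y]^\theta}$, this proves (6.1). ∎

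### 6.2. The Carleson measure criterion

Let $\varphi=g'$ and $\sigma=p/2$.

**1 implies 3.** Normalize so that $[G^*]_{p,p}\le1$, and apply Lemma 5.1 to $G^*$. Define
$$\omega(r\zeta)=1+2^jV_j(\zeta)^2\qquad(r_{j-1}\le r<r_j,\ j\ge1),$$
and $\omega=1$ on $|z|<1/e$. Then $\int_0^1\omega(r\zeta)\,dr\lesssim1$ for almost every $\zeta$, so $\omega\,dA$ is a Carleson measure.

For $r_{j-1}\le r<r_j$ and almost every $\zeta$,
$$|\varphi(r\zeta)|^p\le2^{j(p-1)}B_j(\zeta)^2V_j(\zeta)^{p-2}\le2^{jp/2}B_j(\zeta)^2\,\omega(r\zeta)^{p/2-1}.$$
Since $1-r\asymp2^{-j}$ and $\|B_j\|_2\lesssim1$, (1.1) follows.

**3 implies 1.** Let $k\ge0$ be a function on $\mathbb T$, and let $r_{j+1}\le r\le r_{j+2}$. The Poisson kernels at radii $r_j/r$ and $r$ are comparable. So subharmonicity of $|\varphi|^2$ and Fubini's theorem give
$$\int_{\mathbb T}G_j^2k\,dm\lesssim2^{-2j/p'}\int_{\mathbb T}|\varphi(r\zeta)|^2\,\mathcal Pk(r\zeta)\,dm(\zeta). \tag{6.4}$$

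Let $\Omega_j=\{r_{j+1}\le|z|<r_{j+2}\}$. Average (6.4) in $r$, note that $1-2/p'=-1/\sigma'$, and apply Hölder's inequality:
$$\int G_j^2k\,dm\lesssim2^{-j/\sigma'}\Big(\int_{\Omega_j}|\varphi|^p\omega^{1-\sigma}dA\Big)^{1/\sigma}\Big(\int_{\Omega_j}(\mathcal Pk)^{\sigma'}\omega\,dA\Big)^{1/\sigma'}.$$
By (1.1), the first integral on the right is at most $C2^{j(\sigma-1)}$. Its $1/\sigma$ power cancels the factor $2^{-j/\sigma'}$. Hölder's inequality in $j$ and Carleson's embedding theorem yield
$$\int\sum_jc_j^2G_j^2\,k\,dm\le C\|c\|_p^2\Big(\int_{\mathbb D}(\mathcal Pk)^{\sigma'}\omega\,dA\Big)^{1/\sigma'}\le C'\|c\|_p^2\|k\|_{\sigma'}.$$
By duality, $N_{p,p}(\varphi)<\infty$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We have $G_j[F\varphi]\le F^+G_j[\varphi]$. So Hölder's inequality gives
$$N_{p,q_1}(F\varphi)\lesssim\|F\|_{H^\rho}\,N_{p,q_2}(\varphi)\qquad\text{when }1/q_1=1/\rho+1/q_2. \tag{7.1}$$

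### Part (a)

The interpolation assertion was proved in §6.1. The inclusion $H^\rho\cdot\mathfrak M_p\subset\mathfrak M_{p,q}$ follows from (7.1).

Conversely, let $\varphi\in\mathfrak M_{p,q}$, normalized so that $[G^*]_{p,q}\le1$. Lemma 5.2 gives $h\ge1$ with $\|h\|_\rho\lesssim1$ and $[(G_j^*/h)]_{p,p}\le1$. Let $F\in H^\rho$ be the outer function with boundary modulus $h$. For $\zeta,\eta\in\mathbb T$, the definition of $G_j^*$ gives
$$\frac{G_j(\zeta)}{h(\eta)}\le(1+2^j|\zeta-\eta|)^{1/\tau}\,\frac{G_j^*(\eta)}{h(\eta)}.$$

Take logarithms and integrate in $\eta$ against the Poisson kernel of the point $r_j\zeta$. The integral of $\log h$ is $\log|F(r_j\zeta)|$. The integral of $\log(1+2^j|\zeta-\eta|)$ is bounded uniformly in $j$ and $\zeta$. Jensen's inequality therefore gives
$$G_j[\varphi/F](\zeta)=\frac{G_j(\zeta)}{|F(r_j\zeta)|}\lesssim\mathcal P(G_j^*/h)(r_j\zeta)\lesssim M(G_j^*/h)(\zeta).$$
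By (2.2) in $L^p(\ell^2)$, we get $N_{p,p}(\varphi/F)\lesssim1$. Thus $\varphi=F\cdot(\varphi/F)$ is the required factorization. ∎

### Part (b)

**Necessity.** We have $\|\sup_jc_jG_j^*\|_q\le[G^*]_{p,q}\|c\|_p$. Apply Pisier's theorem to $(G_j^*)$. Since $(1-r)^{1/p'}|g'(r\zeta)|\lesssim G_j^*(\zeta)$ for $r_{j-1}\le r\le r_j$, we obtain (1.2).

**Sufficiency.** We show that, for any sequence $U$ and any probability measure $\nu\ll m$,
$$\|1_EU_j\|_q\le\nu(E)^{1/\rho}\ \text{ for all }j,E\quad\Longrightarrow\quad[U]_{p,q}\lesssim1. \tag{7.2}$$
Applied to a multiple of $G$, this shows that (1.2) is sufficient.

Write $d\nu=w\,dm$. Each $U_j$ vanishes almost everywhere on $\{w=0\}$. On $\{w>0\}$ put $Z_j=|U_j|w^{-1/q}$. Taking $E=\{Z_j>t\}$ gives $t\,\nu(E)^{1/q}\le\nu(E)^{1/\rho}$, that is, $\nu(Z_j>t)\le t^{-p}$.

Let $\|c\|_p\le1$ and $Z=(\sum c_j^2Z_j^2)^{1/2}$. Since $p<2$, the usual truncation argument gives
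$$\nu(Z>t)\le\sum_j\nu(c_jZ_j>t)+t^{-2}\sum_j\int_{\{c_jZ_j\le t\}}c_j^2Z_j^2\,d\nu\le\Big(1+\frac2{2-p}\Big)t^{-p}.$$
Since $q<p$, it follows that $\|(c_jU_j)\|_{L^q(\ell^2)}^q=\int Z^q\,d\nu\lesssim1$. This proves (7.2).

**Failure of factorization.** Approximate the functions $(1-rz)^{-1/p}$, with $r\to1$, uniformly on $\overline{\mathbb D}$ by polynomials. This gives polynomials $Q_n$ that are bounded in $L^{p,\infty}(m)$ and satisfy $\|Q_n\|_p\to\infty$. Let $(P_k)$ list all rotations of all the $Q_n$ by roots of unity.

The function $\xi\mapsto\int_E|Q_n(\xi\zeta)|^p\,dm(\zeta)$ is continuous and has mean $m(E)\|Q_n\|_p^p$. Hence
$$\sup_k\int_E|P_k|^p\,dm=\infty\qquad\text{whenever }m(E)>0. \tag{7.3}$$

Choose $j_1<j_2<\cdots$ with $\deg P_k\le2^{j_k-1}$, and set
$$g(z)=\sum_k2^{-j_k/p}z^{2^{j_k}}P_k(z). \tag{7.4}$$
The coefficients are bounded, so $g$ is analytic in $\mathbb D$. Since $\psi=1$ on $[1,3/2]$, we have $2^{j_k/p}|\Delta_{j_k}g|=|P_k|$ on $\mathbb T$, and all other blocks vanish. The weak $L^p$ bound gives $\|1_EP_k\|_q\lesssim m(E)^{1/\rho}$. By (7.2) and Lemma 3.1, $g'\in\mathfrak M_{p,q}$.

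Suppose that $g'=F\varphi$ with $F\in H^\rho$ and $\varphi\in\mathfrak M_p$. By subharmonicity and (2.5),
$$|F(r_j\eta)|\lesssim(1+2^j|\zeta-\eta|)^{2/\rho}M_\rho F(\zeta).$$
So (3.1) gives $|P_k|\lesssim M_\rho F\cdot M(G_{j_k}[\varphi])$. The last factor is bounded in $L^p$ uniformly in $k$. The function $M_\rho F$ is finite almost everywhere, so it is bounded on some set of positive measure. This contradicts (7.3). ∎

### Part (c)

If $\varphi\in\mathfrak M_{p,q}$, then $H^\rho\cdot\varphi\subset\mathfrak M_p$ by (7.1).

Conversely, suppose $H^\rho\cdot\varphi\subset\mathfrak M_p$. Then $F\mapsto N_{p,p}(F\varphi)$ is a finite, lower semicontinuous seminorm on the Banach space $H^\rho$. By uniform boundedness, $N_{p,p}(F\varphi)\le C\|F\|_{H^\rho}$.

Let $\gamma=(q/2)'$ and $1/\beta=1/2-1/p$, so that $1/(2\gamma)=1/\rho+1/\beta$. Take $k\ge0$ with $\|k\|_\gamma=1$. Let $K$ be analytic with $\operatorname{Re}K=\mathcal Pk$ and $K(0)$ real. Then $K$ has no zeros, and $\|K\|_{H^\gamma}\lesssim1$ by M. Riesz's theorem. The functions $F=K^{\gamma/\rho}$ and $F_1=K^{\gamma/\beta}$ have norms $\lesssim1$ in $H^\rho$ and $H^\beta$ respectively, and $\mathcal Pk\le|K|=|FF_1|^2$.

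Use (6.4) with $r=r_{j+1}$, and then Hölder's inequality:
$$\int\sum_jc_j^2G_j[\varphi]^2\,k\,dm\lesssim\int(F_1^+)^2\sum_jc_j^2G_{j+1}[F\varphi]^2\,dm\lesssim C^2\|c\|_p^2 .$$
Taking the supremum over $k$ gives $N_{p,q}(\varphi)\lesssim C$. This completes the proof of Theorem 2. ∎

## 8. Compactness

**Corollary 4.** *Let $1<p\le\infty$, $0<q<\infty$ and $g'\in\mathfrak M_{p,q}$. Put $g_n=\chi(2^{-n}D)g$.*

1. *$\mathcal H_g:H^p\to H^q$ is compact if and only if $N_{p,q}(g'-g_n')\to0$. For $1<p,q<\infty$, the same condition characterizes compactness of $R_g$.*
2. *If $p>\max(2,q)$, this condition always holds.*

*Proof.* The operators $\mathcal H_{g_n}$ have finite rank, so the condition is sufficient by Proposition 3.2.

By (2.1), (2.2) and (2.4), the operators $\chi(2^{-n}D)$ are uniformly bounded on $H^q$. They converge to the identity on polynomials, and hence uniformly on compact sets. Since
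$$z\mathcal H_{g-g_n}f=(I-\chi(2^{-n}D))(z\mathcal H_gf),$$
the condition is also necessary. The same argument applies to $R_g$, using Theorem 3.

For the second assertion, let $U_j=2^{j/p}\Delta_jg$. By (2.2), (2.4) and Lemma 3.1,
$$N_{p,q}(g'-g_n')\lesssim[(U_j1_{j\ge n})]_{p,q}.$$
Suppose the right side does not tend to zero. Then there are $\delta>0$ and disjointly supported unit vectors $c^1,c^2,\dots$ in $\ell^p$ with $\|(c_j^iU_j)_j\|_{L^q(\ell^2)}\ge\delta$ for every $i$. For $c=c^1+\dots+c^n$ we get
$$\delta\,n^{1/\max(2,q)}\le\|(c_jU_j)\|_{L^q(\ell^2)}\le[U]_{p,q}\,n^{1/p}.$$
The first inequality uses $\ell^2\subset\ell^q$ when $q\ge2$, and the reverse Minkowski inequality in $L^{q/2}$ when $q<2$. If $p>\max(2,q)$, this is impossible for large $n$. ∎
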